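# The optimal trade-off between time and calls for gossiping in the random phone call model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elsässer and Kaaser showed that on random graphs of degree at least $\log^{2+\varepsilon}n$, all-to-all gossip can be completed in $O(\log^2 n/\log\log n)$ rounds with $O(n\log n/\log\log n)$ transmissions. We improve both bounds at once, to $O(\log n\log\log n\log^*n)$ rounds and $O(n)$ transmissions, on every expander. We also determine the optimal number of rounds, up to a constant factor, for every budget from $Cn$ to $n\log n$ calls. The matching lower bound holds on complete graphs and on random graphs of degree at least $\log^{1+\varepsilon}n$.

## 1. Introduction

### Model

We use the random phone call model [6, 9] with the cost measure of [2, 7]. Each node of an $n$-node graph $G$ starts with a rumor, and every node must learn every rumor. Loops and parallel edges are allowed.

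In each synchronous round, every node decides whether to call. A call follows a uniformly random incident edge, so a node cannot choose, redial or avoid a link. The two ends exchange one packet each, determined by the sender's state at the start of the round and the direction of the call. A node may answer many calls, and packet sizes are unrestricted. A rumor can be learned only from a partner that knows it.

Nodes know their own degree and a common constant-factor estimate of $n$, which we write as $n$. They do not know the edges of $G$. We count calls. The measure of [2, 7], opened channels plus packets, differs from this by a factor of at most three.

### Previous results

Push–pull uses $O(\log n)$ rounds and $O(n\log n)$ calls on $K_n$. For $K_n$, Berenbrink, Czyzowicz, Elsässer and Gąsieniec [2] proved that:

- $O(\log n)$ rounds require $\Omega(n\log n)$ calls;
- $O(n\log n/\log\log n)$ calls suffice in $O(\log^2n/\log\log n)$ rounds;
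- $O(n\log\log n)$ calls suffice in $O(\sqrt n)$ rounds.

The main theorem of Elsässer and Kaaser [7] extends the second result to random graphs of degree $\Omega(\log^{2+\varepsilon}n)$. I know of no later improvement in this model.

Better bounds are known in stronger models, such as those where nodes can address or redial partners [1, 2, 5, 7], and for a single rumor [12]. The time-independent $\Omega(n\log n)$ bound of [5] concerns a weaker model, as discussed in [7].

### New results

Logarithms are binary. For $1\le m\le\log n$, put
$$\mathcal T(n,m)=\log n\cdot\log\frac{2\log n}{m}\cdot\bigl(1+\log^*n-\log^*m\bigr).$$
Call $G$ a *$\gamma$-expander* if the second smallest eigenvalue $\lambda_2$ of its combinatorial Laplacian is at least $\gamma\Delta$, where $\Delta$ is the maximum degree.

**Theorem 1.** Fix $\gamma\in(0,1]$. For every $1\le m\le\log n$ there is a protocol, using no identifiers, that completes gossip on every $\gamma$-expander in $O(\mathcal T(n,m))$ rounds with $O(mn)$ calls, with probability $1-n^{-1+o(1)}$.

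**Theorem 2.** Fix $\varepsilon>0$ and let $d\ge\log^{1+\varepsilon}n$. Let $G$ be $G(n,p)$ with $d=np$ (including $p=1$), or the $d$-regular configuration model. There is $c=c(\varepsilon)>0$ such that, for large $n$ and $1\le m\le\log n$, every protocol completes gossip within $c\,\mathcal T(n,m)$ rounds and $mn$ calls with probability at most $n^{-1/2}$. This holds even if nodes have identifiers.

The graphs of Theorem 2 are $\Omega(1)$-expanders with high probability. Chernoff and union bounds show that $\Delta\le 2d$ and that $\Omega(d|S|)$ edges leave every set $S$ with $|S|\le n/2$. (In the configuration model, each of the first $d|S|/4$ pairings made from $S$ leaves $S$ with probability at least $3/8$.) Now apply Cheeger's inequality $\lambda_2\ge h^2/(2\Delta)$, where $h$ is the edge expansion.

So there is a constant $C$ such that, on these graphs, **the optimal time with $mn$ calls is $\Theta(\mathcal T(n,m))$ for all $C\le m\le\log n$.**

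| Calls | Best previous time | Optimal time |
|---|---|---|
| $\Theta(n\log n/\log\log n)$ | $O(\log^2n/\log\log n)$ [2, 7] | $\Theta(\log n\log\log\log n)$ |
| $\Theta(n\log\log n)$ | $O(\sqrt n)$, on $K_n$ [2] | $\Theta(\log n\log\log n)$ |
| $Cn$ | none known | $\Theta(\log n\log\log n\log^*n)$ |

At least $n-1$ calls are always needed. Theorem 1 has no density assumption, and so also covers random regular graphs of any fixed degree at least 3 [3]. Constants are not optimized.

### Ideas and credit

The protocols of [2, 7] collect rumors with random walks. We instead run a tournament of branching walks, in which only walks that collide reproduce. Knowledge then doubles every $O(\log y)$ rounds while at most about a $1/y$ fraction of the nodes is active.

Missed rumors are detected through acknowledgements and retried with exponentially more effort each time. This resembles parallel load balancing [11] and gives the $\log^*$ factor. The lower bound shows that both the slow doubling and the retries are necessary.

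Our walks use Metropolis weights and a particle form of Push-Sum [10]. We also use the many-to-one method from branching processes, and finish by pulling as in [9, 12]. The standard inequalities of Hoeffding, McDiarmid and Efron–Stein can be found in [4]. Throughout, $n$ is large.

## 2. Particles

In Sections 2–4, $G$ is a $\gamma$-expander and constants depend on $\gamma$. Every call exchanges all *items* that the two ends know: rumors, and certain lists defined later. A procedure *reaches* $v$ from $S$ if a time-increasing chain of its calls, possibly empty, leads from $S$ to $v$.

Write $[z]=\sum_v z_v$, let $\|z\|$ be the Euclidean norm, and let $J$ be the all-ones matrix. Let $L$ be the Laplacian with edge weights $1/\max(d_u,d_v)$. Then
$$0\preceq L\preceq2I,\qquad z^TLz\ge\gamma\bigl(\|z\|^2-[z]^2/n\bigr).$$
Put $\eta=\gamma/4$, $P=I-\eta L$ and $\theta_t=(1-\eta\gamma/2)^t$.

In a *step*, every node holding particles makes one call. If $u$ calls $v$, each particle at $u$ independently moves to $v$ with probability $\eta\min(1,d_u/d_v)$. The packets carry the degrees and coins, so both ends know the outcome.

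Each particle performs a walk with the symmetric matrix $P$. A step costs at most one call per particle. A *configuration* is the vector of particle counts.

For the analysis, give every node a target in every step, whether it calls or not. Given the targets, particles move independently according to a stochastic matrix. This random matrix has independent rows and mean $P$.

**Lemma 3.** Let $A$ be the matrix of $t$ steps, and let these steps take a configuration $x$ to $x'$.

(a) $\mathbb E\|x'\|^2\le[x]+\theta_t\|x\|^2+2[x]^2/n$.

(b) For every real vector $z$,
$$\mathbb E\,[Az]^2\le[z]^2+\|z\|^2,\qquad \mathbb E\|Az\|^2\le\theta_t\|z\|^2+\frac{[z]^2+\|z\|^2}{n}.$$

(c) A $P$-walk with uniform start avoids a set $R$ at times $0,\dots,t$ with probability at most $\exp(-\eta\gamma t|R|/n)$.

*Proof.* (a) Consider one step. The variances of the entries in each row of $A$ sum to at most $2\eta^2$, and $P^2\preceq P$. Hence
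$$\mathbb E\|A^Tx\|^2\le x^TPx+2\eta^2\|x\|^2\le(1-\eta\gamma/2)\|x\|^2+\eta\gamma[x]^2/n.$$
Iterate, using $[A^Tx]=[x]$. Given $A$, independence of the particles gives $\mathbb E\|x'\|^2\le\|A^Tx\|^2+[x]$.

(b) For one step, the coordinates of $Az$ are independent, with total variance at most $2\eta^2z^TLz\le\frac\eta2z^TLz$. So
$$\mathbb E\,[Az]^2\le[z]^2+\tfrac\eta2z^TLz,\qquad \mathbb E\|Az\|^2\le\|z\|^2-\tfrac\eta2z^TLz.$$
Thus $[z]^2+\|z\|^2$ does not increase in expectation. Also $\mathbb E\|Az\|^2\le(1-\eta\gamma/2)\|z\|^2+(\eta\gamma/2)[z]^2/n$. Iterate.

(c) If $z$ vanishes on $R$, then $[z]^2\le(n-|R|)\|z\|^2$. So the restriction of $P$ to $V\setminus R$ has norm at most $1-\eta\gamma|R|/n$. ∎

**Lemma 4.** Run a procedure for $r\le(\log\log n)^{O(1)}$ rounds from a fixed state. Draw every node's coins and $r$ targets in advance, and let $H$ join each node to its targets. Suppose $F_v\in[0,r]$ is determined by the data in the ball of radius $O(r)$ around $v$ in $H$. Then $\operatorname{Var}\sum_vF_v\le n^{1+o(1)}$.

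*Proof.* Testing $\lambda_2$ on the indicator of a node gives $d_v\ge\gamma\Delta/2$. So expected degrees in $H$ are $O(r)$, and all degrees in $H$ are at most $\log^2n$, except with probability $n^{-\omega(1)}$. Resampling the data of one node then changes at most $(\log n)^{O(r)}=n^{o(1)}$ terms. Apply the Efron–Stein inequality. ∎

In particular, Lemma 4 applies to the number of calls and to the number of nodes reached from a fixed set.

## 3. The amplifier

Let $a=126$, and let $y_0=y_0(\gamma)$ be a sufficiently large power of 4.

**Lemma 5.** For every power of two $y\in[y_0,\log^4n]$ there is a procedure $\mathrm{Amp}(y)$ of $O(\log^2y)$ rounds with these properties.

1. It makes at most $n/y$ calls, except with probability $n^{-1+o(1)}$.
2. From any fixed $S$ with $y^a\le|S|\le n/y^a$, it reaches at least $y|S|$ nodes, except with probability at most $1/y$.
3. If also $|S|\ge n/y^{2a}$, the failure probability in part 2 is at most $n^{-1+o(1)}$.

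*Proof.* Put $K=y^6=2^k$, $s=K^3$, $\rho=1/s$ and $g=y^{16}$, so that $y^a=s^7$. Choose $t=O(\log y)$ with $\theta_t\le s^{-6}$. Let $N=\rho|S|$.

**The ideal process.** Particle *types* are the vertices of a complete binary tree with $K$ leaves. For each leaf type, each node independently creates a particle with probability $\rho$.

Levels are processed from the leaves upward. All types of one level make $t$ steps simultaneously, each type with its own independent targets and coins. Then, for every pair of particles of two sibling types at the same node, $s$ particles of the parent type are born there. The pair are their parents. The old particles disappear.

**The real process.** Each step takes three rounds. A node holding at most three types at the start of a step uses one round for each. A node holding more types discards all its particles. Under the natural coupling, the real particles are a subset of the ideal ones.

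After the root type has made its $t$ steps, each real root particle is replaced by $g$ copies, which make $t$ further steps.

This takes $O(kt)=O(\log^2y)$ rounds. Let $X_{\sigma,j}$ be the ideal configuration of type $\sigma$ after $j$ steps. Disjoint subtrees are independent and $s\rho^2=\rho$, so $\mathbb EX_{\sigma,j}(v)=\rho$ for all $v$. The expected number of calls is therefore at most $(2K+g)\rho nt\le n/(2y)$. Lemma 4 and Chebyshev's inequality give part 1.

**Step 1: correlations.** Put $b=1+s^4/n$. We claim that $X=X_{\sigma,j}$ satisfies
$$\mathbb E\,XX^T\preceq b\rho^2J+2\rho I\quad(j=t),\qquad \mathbb E\,XX^T\preceq b\rho^2J+6I\quad(\text{all }j).\tag{1}$$
Suppose both children of $\sigma$ satisfy the first bound with some $b'\le2$ in place of $b$. By independence and the Schur product theorem,
$$\mathbb E\,X_{\sigma,0}X_{\sigma,0}^T\preceq s^2(b'\rho^2J+2\rho I)^{\circ2}\preceq b'^2\rho^2J+5I,$$
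where $\circ$ denotes the entrywise product. For a leaf, the final bound holds with $b'=1$. Let $A$ be the matrix of the first $j$ steps. Lemma 3(b) gives
$$\begin{aligned}\mathbb E\langle X,z\rangle^2&\le\mathbb E\langle X_{\sigma,0},Az\rangle^2+\rho\|z\|^2\\&\le(b'^2\rho^2+5/n)[z]^2+(b'^2\rho^2+5\theta_j+5/n+\rho)\|z\|^2.\end{aligned}$$
The last coefficient is at most 6, and at most $2\rho$ when $j=t$. Iterating $b'\mapsto b'^2+5s^2/n$ from $1$ through $k+1$ levels gives at most $1+3^{k+1}\cdot5s^2/n\le b$. This proves (1).

**Step 2: descendants.** Fix a leaf type $\ell$, and consider its particles created in $S$. Let $D_i$ be the configuration of their ideal descendants at the end of level $i$, with $D_0$ consisting of the particles themselves. Then $\mathbb E[D_i]=N$. Put $\mu_i=\mathbb E\,[D_i]^2$ and $\nu_i=\mathbb E\|D_i\|^2$.

The next level starts with $sD_i\circ X$, where $X$ is the independent configuration of the sibling type. By (1) and Lemma 3(a),
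$$\mu_{i+1}\le b\mu_i+2s\nu_i,\qquad \nu_{i+1}\le N+3s\theta_t\nu_i+2\mu_{i+1}/n.$$
Initially $\mu_0\le N^2+N$ and $\nu_0\le3N$. Induction gives
$$\nu_i\le3N,\qquad\mu_i\le N^2+(i+1)s^4N\le2\rho nN.$$
Thus $\operatorname{Var}[D_k]\le s^5N$.

Let $W$ be the sum of $[D_k]$ over all $K$ leaf types. Then $\mathbb EW=KN$ and $\operatorname{Var}W\le K^2s^5N$. Since $N\ge s^6$,
$$\Pr\bigl(|W-KN|>KN/2\bigr)\le4/s.\tag{2}$$

**Step 3: duplicates and discards.** Form a tree from the paths $(\sigma,0),\dots,(\sigma,t)$ by identifying each $(\sigma,t)$ with $(\mathrm{parent}(\sigma),0)$. The positions of a root particle and its ancestors define a map $w$ from this tree to $V$. By induction on levels, the expected number of ideal root particles with a given map $w$ is
$$\rho\prod_{\text{edges }\{\xi,\xi'\}}P\bigl(w(\xi),w(\xi')\bigr).\tag{3}$$
Since $P$ is symmetric, the restriction of (3) to $w(\ell,0)\in S$ is $N$ times the law of the tree-indexed $P$-chain started at $(\ell,0)$ from a uniform point of $S$. Write $\mathbb E_\ell$ for expectation under this law.

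For leaves $\ell\ne\ell'$, the expected number of root particles whose ancestors of both types were created in $S$ is, for some $j\ge2t$,
$$\rho\langle1_S,P^j1_S\rangle\le N(s^{-6}+|S|/n)\le2\rho N.\tag{4}$$

Next consider an ideal root particle with $w(\ell,0)\in S$ that is not real. For some $(\sigma,j)$ with $j<t$, its ancestor at $w(\sigma,j)$ shares that node with three other types. One of these, $\sigma'$, is not the sibling of $\sigma$ and does not have $\ell$ in its subtree.

Fix $\ell,\sigma,\sigma',j$. Put $X=X_{\sigma',j}$ and $\Gamma=\mathbb E\,XX^T$. Condition on the history that produces $X$, which is independent of all other randomness. In (3), summed over the branch below $(\sigma',j)$, this replaces the factor $\rho$ by $X(w(\sigma',j))$. Now weight each root particle by $X(w(\sigma,j))$. The expected number of root particles lost in this way is then at most
$$N\rho^{-1}\,\mathbb E_\ell\,\Gamma\bigl(w(\sigma',j),w(\sigma,j)\bigr).\tag{5}$$

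By (1), the covariance matrix $\Gamma-\rho^2J$ has norm at most $s^2+6\le s^3$. The path from $(\sigma,j)$ to $(\sigma',j)$ has length at least $2t$. So one of its ends is at distance at least $t$ from the point of the path nearest to $(\ell,0)$. Given the positions of that point and of the other end, the position of this end is distributed as a row of $P^{j'}$ for some $j'\ge t$. Such a row has norm at most $s^{-6}+n^{-1/2}\le2s^{-6}$. Hence (5) is at most $N\rho^{-1}(\rho^2+2s^{-3})\le2\rho N$.

Let $R$ be the configuration of the real root particles having an ancestor created in $S$ at the leaf level. Then $[R]\le W$. By inclusion–exclusion, (4) and (5),
$$\mathbb E(W-[R])\le(K^2/2+2K^3t)\cdot2\rho N\le5tN.$$
By Markov's inequality and (2), the event $\mathcal E=\{KN/4\le[R]\le2KN\}$ fails with probability at most $4/s+20t/K\le1/(2y)$.

**Step 4: distinct nodes.** Step 2 and Cauchy–Schwarz give $\mathbb E\|R\|^2\le3K^2N$. Let $x'$ be the final configuration of the copies of $R$, and put $M=gKN=y^4|S|$. By Lemma 3(a),
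$$\mathbb E\bigl(\|x'\|^2\,1_{\mathcal E}\bigr)\le2M+3s^{-6}g^2K^2N+8M^2/n\le3M.$$
So, except with probability $1/y$, the event $\mathcal E$ holds and $\|x'\|^2\le6yM$. The number of nodes occupied by $x'$ is then at least
$$[x']^2/\|x'\|^2\ge M/(96y)\ge2y|S|.$$
All of them are reached from $S$, which proves part 2.

Finally, the number of reached nodes is at least $2y|S|$ with probability at least $1/2$, and its variance is at most $n^{1+o(1)}$ by Lemma 4. Chebyshev's inequality gives part 3. ∎

## 4. Proof of Theorem 1

Let $\mathcal Y=\{y_0,y_0^2,y_0^4,\dots\}$. Let $\bar y$, $y_*$ and $\bar z$ be the least elements of $\mathcal Y$ that are at least $\log^2n$, $(\log n/m)^2$ and $(\log\log n)^4$, respectively. Note that $\log y_*=O(\log(2\log n/m))$.

An item is *established* if at least $\bar y^a$ nodes know it. We treat a set of rumors as one item, known by the nodes that know all its members. Below, $z\in\mathcal Y$ and $z\le\bar z$.

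We run Amp only polylogarithmically many times. So all its call bounds hold together with probability $1-n^{-1+o(1)}$.

### Subroutines

**Scatter$(N,r)$**, for polylogarithmic $N$. Each initiating node creates $N^2$ particles. All particles make $r$ blocks of $t=O(\log N)$ steps, where $\theta_t\le N^{-2}$. This costs $O(rN^2\log N)$ calls per initiator.

From any configuration, the particles of one initiator satisfy $\mathbb E\|x'\|^2\le4N^2$ after a block, by Lemma 3(a). They occupy at least $N^4/\|x'\|^2$ nodes. So each initiator reaches $N$ nodes, except with probability $(4/N)^r$.

**Seed** is Scatter$(N,\lceil8\log n/\log N\rceil)$ with $N=\bar y^a$. It takes $O(\log n)$ rounds and polylogarithmically many calls per initiator. It establishes everything a given initiator knows, except with probability $n^{-4}$.

**Up$(z)$.** For each $y\in\mathcal Y$ with $z\le y<\bar y$, in increasing order, run $\mathrm{Amp}(y)$ $a$ times. This takes $O((\log\log n)^2)$ rounds and $O(n/z)$ calls. An item known to $z^a$ nodes becomes established, except with probability $2a/z$.

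**Spread$(z)$.** Run $\mathrm{Amp}(y_*)$ exactly $Q=8\lceil\log n/\log y_*\rceil$ times. Then, for each $y\in\mathcal Y$ with $z\le y<y_*$, in decreasing order, run $\mathrm{Amp}(y)$ $a+3$ times. This takes $O(\log n\log y_*)$ rounds and $O(nm^2/\log n+n/z)$ calls.

An established item ends up known to at least $n/z^a$ nodes, except with probability $n^{-3}$. Indeed, $Q/8$ successes in the first part bring it to $n/y_*^a$ nodes, and the probability of $7Q/8$ failures is at most $2^Qy_*^{-7Q/8}\le n^{-4}$. Each later group takes it from $n/y^{2a}$ to $n/y^a$ nodes unless four runs fail. By part 3 of Lemma 5, that has probability $n^{-4+o(1)}$.

**Report.** Each node launches a particle, a *courier*, with probability $\log^2n/n$. The couriers make $C'\log n$ steps, where $C'$ is large in terms of $y_0$. Each node then holding a courier becomes a *reporter*. It creates a new item, a *report*, listing all rumors it knows. The reporters then run Seed.

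Suppose each of at most $n$ given sets of rumors is known to at least $n/z^a$ nodes. Then, except with probability $n^{-1+o(1)}$,

> (R) there are at most $z^a$ reports such that each given set is contained in one of them.

To prove this, couple the couriers with independent $P$-walks until two meet. The expected number of meetings is $O(\log^5n/n)$. The number of couriers lies between $z^a$ and $2\log^2n$, except with probability $n^{-\omega(1)}$. Choose $z^a$ of them at random. Their starting points are within total variation distance $z^{2a}/n$ of independent uniform points. By Lemma 3(c), $z^a$ independent walks with uniform starts all miss a given set of density at least $z^{-a}$ with probability at most $n^{-3}$. A union bound gives (R).

### The main loop

A *token* is a set of rumors. Initially each node holds a token containing its own rumor. We maintain the invariant that every rumor is in a token or in a report.

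**Iteration$(z)$:**

1. Repeat $\sqrt z$ times: the token holders run Scatter$(z^a,1)$, then all nodes run Up$(z)$.
2. Run Spread$(z)$, Report, and Spread$(z)$ again.
3. The tokens make $z^{a+1}$ steps as particles. Delete each token whose holder now knows a report containing all of the token's rumors. Merge tokens at the same node.

Stages 1 and 3 take $(\log\log n)^{O(1)}$ rounds, so the iteration takes $O(\log n\log y_*)$ rounds. It costs at most $z^{3a}$ calls per token, plus $O(n/\sqrt z+nm^2/\log n)$ calls.

**Lemma 6.** Except with probability $n^{-1+o(1)}$, at most $4n2^{-\sqrt z}$ tokens survive Iteration$(z)$.

*Proof.* Note that $2^{-\sqrt z}=n^{-o(1)}$. Each repetition in stage 1 reaches $\bar y^a$ nodes from a given holder with conditional probability at least $1/2$. By Lemma 4, all but $2n2^{-\sqrt z}$ tokens become established, with the stated probability.

After stage 2, by (R), each established token is contained in one of at most $z^a$ reports. Each of these reports is known to at least $n/z^a$ nodes. Condition on this state.

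An established token survives only if its walk misses one of these at most $z^a$ sets of nodes. At most one token starts at each node. So by Lemma 3(c), the expected number of such tokens is at most $z^ane^{-\eta\gamma z}\le n2^{-\sqrt z}$. Apply Lemma 4 again. ∎

Let $z_1$ be the largest element of $\mathcal Y$ not exceeding $\min\{\bar z,\max(y_0,m^{1/(3a)})\}$. Let $z_{i+1}$ be the largest not exceeding $\min\{\bar z,2^{\sqrt{z_i}/(4a)}\}$. Run Iteration$(z_1)$, Iteration$(z_2)$, and so on, stopping after Iteration$(\bar z)$.

As long as the cap $\bar z$ is not reached, we have $z_1\ge m^{1/(6a)}$ and $z_{i+1}^{1/4}\ge2^{z_i^{1/4}}$. So the number of iterations is $I=O(1+\log^*n-\log^*m)$, and the loop takes $O(\mathcal T(n,m))$ rounds.

The tokens cost $nz_1^{3a}=O(mn)$ calls in the first iteration. In iteration $i+1$ they cost at most $4n2^{-\sqrt{z_i}}z_{i+1}^{3a}\le4n/z_{i+1}$. Also $\sum_iz_i^{-1/2}=O(1)$. Finally $Im/\log n=O(1)$, since $I=O(1)$ when $m\ge\sqrt{\log n}$. So the loop makes $O(mn)$ calls.

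### Finishing

At most $4n2^{-(\log\log n)^2}$ tokens remain. Their holders and all past reporters run Seed, at cost $o(n)$. By the invariant, every rumor is now established.

Run Spread$(y_0)$, then Report with the reports marked *final*, then Spread$(y_0)$ again. When these couriers start, every rumor is known to at least $n/y_0^a$ nodes. By Lemma 3(c) and the choice of $C'$, the expected number of pairs consisting of a courier and a rumor it misses is at most $1/n$. So every final report contains all rumors, and at the end at least $n/y_0^a$ nodes know one.

For $O(\log n)$ further rounds, every node that knows no final report calls. Let $U$ be the set of these nodes. At least $\lambda_2|U|(1-|U|/n)$ edges leave $U$, so in expectation at least $\gamma y_0^{-a}|U|$ nodes leave $U$ in each round. Thus $U$ becomes empty, except with probability $1/n$. By Chernoff bounds, $|U|$ shrinks by a constant factor in every round while $|U|\ge\sqrt n$. Hence this phase costs $O(n)$ calls.

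All failure probabilities sum to $n^{-1+o(1)}$. ∎

## 5. Proof of Theorem 2

Notation from Sections 2–4 is no longer in force. Assume $\varepsilon\le1$ and put $\zeta=\log^{-\varepsilon/8}n$. It suffices to consider the first $\log n(\log\log n)^2$ rounds.

Condition on all private coins and all degrees. We may assume that each call passes on all rumors known to its ends. Reveal the calls one at a time, and let $H$ be the graph of edges of $G$ used so far. Write $H(u,v)$ for the number of such edges between $u$ and $v$.

### 5.1 Calls are almost uniform

**Lemma 7.** Except with probability $n^{-\omega(1)}$, the following hold at all times. The maximum degree of $H$ is at most $\zeta^6d$. Given the past, the next caller $u$ reaches any given $v$ with probability at most
$$\frac{1+2\zeta}{n}+\frac{2H(u,v)}d.\tag{6}$$

*Proof.* Since $\zeta^6d\ge\log^{1+\varepsilon/4}n$, Chernoff bounds show that all degrees of $G$ are $(1\pm\zeta^3)d$. They also bound the degrees of $H$, even if every node calls in every round.

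In the configuration model, an unused stub is paired with a uniform unused stub. This gives (6). In $G(n,p)$ with $p\ge1-\zeta$, we simply have $1/d_u\le(1+2\zeta)/n$.

Now let $p<1-\zeta$. Except with probability $n^{-\omega(1)}$, the neighborhoods of any two nodes differ in at least $\zeta d$ other nodes. By Doob's maximal inequality, the conditional probability that this fails stays below $n^{-3}$ at all times, except with probability $n^{-\omega(1)}$.

Given the past, $G$ is uniform among the graphs that have the given degrees and contain $H$. This is because the past has the same likelihood in each of them.

Take $v,v'\ne u$ that are not adjacent to $u$ in $H$, and let $\pi_v=\Pr(uv\in G\mid\text{past})$. Let $B$ be the set of nodes outside $\{v,v'\}$ joined to exactly one of $v,v'$, by an edge outside $H$. Condition on $B$ and on all edges other than those between $B$ and $\{v,v'\}$. Then $B$ is split uniformly between $v$ and $v'$, into parts of prescribed sizes that differ by $O(\zeta^3d)$.

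Except with probability $n^{-3}$, we have $|B|\ge\zeta d/2$. If $u\notin B$, then $u$ is adjacent to both or neither of $v,v'$. Therefore
$$|\pi_v-\pi_{v'}|\le O(\zeta^2)(\pi_v+\pi_{v'})+n^{-3}.$$
Average over $v'$ and use $\sum_{v'}\pi_{v'}\le d_u$. This gives $\pi_v/d_u\le(1+O(\zeta^2))/n$. An $H$-neighbor is called with probability $1/d_u\le2/d$. ∎

If the conclusion of Lemma 7 ever fails, make all later targets uniform on $V$ and treat $H$ as empty from then on. This changes the process with probability $n^{-\omega(1)}$, and lets us assume that the conclusion always holds. Also stop the execution before any round that would take the number of calls above $mn$.

### 5.2 Knowledge grows slowly

Fix a *window* of consecutive rounds, and condition on the past at its start. The *view* of a node is initially its name. After a round, it consists of the node's previous view and those of its distinct partners, marked by who called whom. A node's state, and hence its decision to call, is a function of its view.

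A view is a tree. Let $k_v$ be the number of leaves in the view of $v$. Initially $k=\mathbf1$. Each round replaces $k$ by $(I+F)k$, where $F$ is the adjacency matrix of the simple graph formed by that round's calls. Put
$$r=\Bigl\lfloor\frac\varepsilon{16}\ln\frac{\log n}m\Bigr\rfloor,\qquad\tau=\Bigl\lfloor\frac{r\ln n}{200}\Bigr\rfloor.$$

**Lemma 8.** Suppose $\log n/m$ exceeds a sufficiently large constant. Then, except with probability $n^{-2}$, all $k_v$ are at most $n^{1/20}$ throughout a window of $\tau$ rounds.

*Proof.* Condition on the start of a round, and put $q(u,v)=4/n+4H(u,v)/d$. Any given distinct pairs $e_1,\dots,e_j$ all lie in $F$ with probability at most $\prod_iq(e_i)$. To see this, sum over which end makes the first call joining each pair in this round, and apply (6) successively.

For a set $S$ and a node $v$, let $N$ count the $F$-neighbors of $v$ in $S$. Put
$$\mu=\sum_{u\in S}q(u,v)\le4|S|/n+\zeta\le5.$$
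Expanding $\prod_u(1+(e^r-1)F_{uv})$ gives, for $u\in S$,
$$\mathbb Ee^{rN}\le\exp(e^r\mu),\qquad\mathbb E\bigl(F_{uv}e^{r(N-1)}\bigr)\le q(u,v)\exp(e^r\mu).$$
For $x\ge0$ supported on $S$, the power mean inequality gives
$$(Fx)_v^r\le e^{r(N-1)}\sum_uF_{uv}x_u^r,$$
$$\bigl(x_v+(Fx)_v\bigr)^r\le e^{rN}x_v^r+2^re^{r(N-1)}\sum_uF_{uv}x_u^r.$$
Taking $S=V$ in the first inequality, every $b\ge0$ satisfies
$$\mathbb E\|Fb\|_r^r\le5\exp(5e^r)\|b\|_r^r.\tag{7}$$
If $|S|\le e^{-r}n/8$, then $\mu\le e^{-r}$ for every $v$. Use the first inequality for $v\notin S$ and the second for $v\in S$. This yields
$$\mathbb E\|(I+F)x\|_r^r\le(5e+e+e\,2^re^{-r})\|x\|_r^r\le20\|x\|_r^r.\tag{8}$$

Maintain a decomposition $k=b+x$, starting from $x=0$. In each round, keep $b$ and replace $x$ by $(I+F)x+Fb$. Whenever the support of $x$ exceeds $e^{-r}n/8$, *reset* $(b,x)$ to $(b+x,0)$. A call adds at most two nodes to the support, so there are at most $16me^r$ resets.

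Let $\Lambda=\exp(7e^r)$ and $\Phi=\|x\|_r^r+\Lambda\|b\|_r^r$. Convexity gives $(\xi+\xi')^r\le e\,\xi^r+r^r\xi'^r$ for $\xi,\xi'\ge0$. So by (7) and (8), a round multiplies $\Phi$ by at most 55 in expectation. A reset multiplies it by at most $2^r\Lambda\le\Lambda^2$.

Thus $\Phi\cdot55^{-\#\text{rounds}}\Lambda^{-2\#\text{resets}}$ is a supermartingale starting at $\Lambda n$. At the end of the window,
$$\mathbb E\|k\|_r^r\le2^r\,\mathbb E\Phi\le55^\tau\exp(238me^{2r})\,n\le n^{2+r/40}.$$
Since $r\ge160$ and $k$ is nondecreasing, Markov's inequality completes the proof. ∎

### 5.3 Many windows are needed

The *cluster* of a rumor is the set of nodes that know it. Put $\beta=\sqrt\zeta$.

**Lemma 9.** Let $m\le\log\log n$, $x\ge e^{5m}$ and $x'=2^{2^x}\le1/\beta$. Suppose there are at least $n/x$ pairwise disjoint clusters at the start of a window of $\tau$ rounds. Then, except with probability $2n^{-2}$, there are at least $n/x'$ when the window ends or the execution stops.

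*Proof.* We follow clusters that are never called. We measure them with weights defined backward from the end of the window. These weights depend on the future, so we first prove concentration uniformly over a small class that contains them.

Let $\alpha_tn$ be the number of callers in round $t$ of the window, so $\sum_t\alpha_t\le m$. Let $\sigma_t(u)$ be the view of $u$ before that round.

**Ideal targets.** By (6), each target is within total variation distance $3\zeta$ of uniform, given the past. Couple it with an *ideal target* that is uniform on $V$ and independent of the past. Let $D_t$ count the calls in round $t$ whose two targets differ. Then $\sum_tD_t\le6\zeta mn$, except with probability $n^{-\omega(1)}$.

Write $\mathbb E^*$ for expectation over one round with ideal targets, starting from the current state.

**Clean sets.** For a set $C$, let $C^+$ consist of $C$ and the nodes its members call in this round. Call $C$ *clean* if no member of $C$ is called and each node of $C^+\setminus C$ is called exactly once.

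Disjoint clean sets have disjoint sets $C^+$. A clean cluster $C$ becomes the cluster $C^+$. So, starting from the given family $\mathcal C_0$, the rule
$$\mathcal C_{t+1}=\{C^+:C\in\mathcal C_t\text{ is clean}\}$$
defines families of disjoint clusters.

For views $\sigma,\sigma',\sigma''$, define a list $O(\sigma,\sigma',\sigma'')$ of next views as follows. (Extend the protocol arbitrarily to views that cannot occur.)

- If $\sigma$ does not call, the list has one entry: $\sigma$ after a round with no partner.
- If $\sigma$ calls, the list has two entries. The first is $\sigma$ after calling $\sigma'$ and not being called. The second is $\sigma'$ after being called by $\sigma$ alone and, if $\sigma'$ calls, calling $\sigma''$.

Let $|C|\le\ln n$, and let $w_u,w'_u$ for $u\in C$ be independent uniform nodes. Put $O_u=O(\sigma_t(u),\sigma_t(w_u),\sigma_t(w'_u))$. Every $[0,1]$-valued function $f$ of a multiset of views satisfies
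$$\mathbb E^*\bigl(1_{C\text{ clean}}\,f(\text{new views of }C^+)\bigr)\ge e^{-3\alpha_t|C|}\,\mathbb Ef\Bigl(\bigcup_{u\in C}O_u\Bigr)-O(|C|^2/n).\tag{9}$$
To see this, give noncallers dummy targets. With probability $1-O(|C|^2/n)$, the nodes $w_u,w'_u$ are distinct and outside $C$. For each such choice, the probability that every $u\in C$ targets $w_u$ and every $w_u$ targets $w'_u$ is $n^{-2|C|}$. The remaining callers then avoid $C$ and all the $w_u$ with probability at least $(1-2|C|/n)^{\alpha_tn}\ge e^{-3\alpha_t|C|}$. In that case $C$ is clean and the new views are the lists $O_u$.

**A small class of weights.** Call a view *small* if it has at most $n^{1/20}$ leaves and depth at most $\tau$. There are at most $\exp(n^{0.06})$ small views.

Choose an end time $T\le\tau$. For each $t<T$, choose a number $\hat\alpha_t\in\{0,1/n,\dots,1\}$ and a list $\mathcal L_t$ of $\lceil n^{0.3}\rceil$ pairs of small views. Define functions on views by $h_T=1/e$ and
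$$h_t(\sigma)=\frac{e^{-3\hat\alpha_t}}{|\mathcal L_t|}\sum_{(\sigma',\sigma'')\in\mathcal L_t}\ \prod_{\omega\in O(\sigma,\sigma',\sigma'')}h_{t+1}(\omega).\tag{10}$$
Let $\mathcal H$ be the class of all functions obtained in this way. It is fixed at the start of the window, and $|\mathcal H|\le\exp(n^{0.4})$. Its members take values in $[0,1/e]$.

For $\xi\in[0,1]$ put $\psi(\xi)=-\ln(\beta+(1-\beta)\xi)$. This function is convex, decreasing and $(1/\beta)$-Lipschitz, with values in $[0,\ln(1/\beta)]$. It satisfies
$$\psi(e^{-c})\le c,\qquad\psi(\xi\xi')\le\psi(\xi)+\psi(\xi').\tag{11}$$
The second inequality holds because $e^{-\psi(\xi\xi')}-e^{-\psi(\xi)-\psi(\xi')}=\beta(1-\beta)(1-\xi)(1-\xi')\ge0$. Define
$$\Psi_t(h)=\sum_{u\in V}\psi\bigl(h(\sigma_t(u))\bigr),\qquad\Pi_t(h)=\sum_{C\in\mathcal C_t}\prod_{u\in C}h(\sigma_t(u)).$$

Changing one target in round $t$ changes at most three new views: those of the caller and of its old and new targets. So it changes $\Psi_{t+1}(h)$ by at most $3\ln(1/\beta)$. A cluster's contribution to $\Pi_{t+1}(h)$ changes only if, in one of the two outcomes, it is clean and $C^+$ contains one of these three nodes. So $\Pi_{t+1}(h)$ changes by at most 6.

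Apply McDiarmid's inequality to the ideal targets, with a union bound over $\mathcal H$ and over rounds. Except with probability $n^{-\omega(1)}$, for all $t$ and all $h\in\mathcal H$, both $\Psi_{t+1}(h)$ and $\Pi_{t+1}(h)$ are within
$$n^{0.8}+6D_t\ln(1/\beta)\tag{12}$$
of their $\mathbb E^*$-expectations.

**Choosing the weights.** Fix an execution in which (12), the bound on $\sum_tD_t$ and the conclusion of Lemma 8 hold. The rest of the proof is deterministic.

Let $T\le\tau$ be the number of rounds executed in the window, and take $\hat\alpha_t=\alpha_t$. Working backward in $t$, choose $\mathcal L_t$ so that for every node $u$,
$$|h_t(\sigma_t(u))-\bar h_u|\le n^{-0.1},\qquad\text{where }\ \bar h_u=e^{-3\alpha_t}\,\mathbb E\prod_{\omega\in O_u}h_{t+1}(\omega).$$
Such a list exists by Hoeffding's inequality and a union bound, applied to a random sample of pairs of actual views. Write $\Psi_t=\Psi_t(h_t)$ and $\Pi_t=\Pi_t(h_t)$.

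A cluster with more than $\ln n$ nodes contributes at most $1/n$ to $\Pi_t$. For any other $C\in\mathcal C_t$, (9) shows that its contribution to $\mathbb E^*\Pi_{t+1}(h_{t+1})$ is at least $\prod_{u\in C}\bar h_u-O(\ln^2n/n)$. Hence, by (12),
$$\Pi_{t+1}\ge\Pi_t-e_t,\qquad\text{where }\ e_t=O(n^{0.91}+D_t\log\log n).\tag{13}$$

Next, (11) and Jensen's inequality give
$$\psi(\bar h_u)\le3\alpha_t+\mathbb E\sum_{\omega\in O_u}\psi(h_{t+1}(\omega)).$$
Apply (9), rescaled, with $C=\{u\}$, and sum over $u$. The sets $\{u\}^+$ of clean singletons are disjoint and $\psi\ge0$. So (12) gives
$$\Psi_t\le3\alpha_tn+e^{3\alpha_t}\Psi_{t+1}+e_t.\tag{14}$$

The errors satisfy $\sum_te_t=O(\zeta n(\log\log n)^2)\le\beta n$. Since $\Psi_T\le n$, (14) gives
$$\Psi_0\le e^{3m}(2+3m)n\le e^{5m}n\le xn.$$
By Jensen's inequality, (11) and the disjointness of the clusters in $\mathcal C_0$,
$$\psi\bigl(\Pi_0/|\mathcal C_0|\bigr)\le\Psi_0/|\mathcal C_0|\le x^2.$$
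Thus $\Pi_0\ge|\mathcal C_0|(e^{-x^2}-\beta)$. Finally, (13) gives
$$|\mathcal C_T|\ge\Pi_T\ge\frac{ne^{-x^2}}x-2\beta n\ge\frac{3n}{x'}-\frac{2n}{x'}=\frac n{x'}.\qquad∎$$

### 5.4 Conclusion

For a window starting at time 0, completed gossip requires $k_v\ge n$ for every $v$.

Suppose first that $\log n/m$ is bounded by the constant of Lemma 8. Then $\mathcal T(n,m)=O(\log n)$. The row sums of $q$ are at most 5, so $\mathbb E\sum_vk_v\le6^tn$ after $t$ rounds. Hence gossip completes within $\frac13\log_6n$ rounds with probability at most $n^{-2/3}$.

Otherwise, Lemma 8 shows that
$$\tau=\Omega\Bigl(\log n\cdot\log\frac{2\log n}m\Bigr)$$
rounds do not suffice, except with probability $n^{-2}$. If $m>\log\log n$, the last factor of $\mathcal T(n,m)$ is at most 3, and we are done.

If $m\le\log\log n$, start from the $n$ singleton clusters. Apply Lemma 9 to consecutive windows with $x_0=e^{5m}$ and $x_{j+1}=2^{2^{x_j}}$, for as long as $x_{j+1}\le1/\beta$. We have
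$$\log^*x_j\le\log^*m+2j+O(1),\qquad\log^*(1/\beta)\ge\log^*n-O(1).$$
So, except with probability $n^{-2+o(1)}$, two disjoint clusters remain after $\frac12(\log^*n-\log^*m)-O(1)$ windows, or at the moment the budget stops the execution. In either case gossip is incomplete.

Combining this with the bound of one window, gossip within $mn$ calls requires
$$\Omega\bigl(\tau\,(1+\log^*n-\log^*m)\bigr)=\Omega(\mathcal T(n,m))$$
rounds, except with probability at most $n^{-1/2}$. ∎
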